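# A short elementary proof of the secondary term in the count of cubic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Roberts' two-term formula for the number of cubic fields with error $O(X^{3/4+\epsilon})$. This contains the theorem of Taniguchi and Thorne, whose error term is $O(X^{7/9+\epsilon})$. Starting from the classical parametrization by binary cubic forms, we use only Möbius inversion, reduced bases of planar lattices, and comparison of sums with integrals. The same method gives the secondary term for 3-torsion in class groups of quadratic fields.

## 1. Introduction

Let $N^\pm(X)$ be the number of isomorphism classes of cubic fields with $0<\pm\mathrm{Disc}<X$. Put $C^+=1$, $C^-=3$ and $K^\pm=\sqrt{C^\pm}$.

**Theorem A.** For every $\epsilon>0$,
$$N^\pm(X)=\frac{C^\pm}{12\zeta(3)}X+K^\pm\frac{4\zeta(1/3)}{5\Gamma(2/3)^3\zeta(5/3)}X^{5/6}+O(X^{3/4+\epsilon}).$$

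Since $3/4<7/9$, this implies the main theorem of Taniguchi and Thorne [TT, Theorem 1.1].

### Previous results

The first term is due to Davenport and Heilbronn [DH]. Belabas, Bhargava and Pomerance [BBP] proved it with error $O(X^{7/8+\epsilon})$. The second term was conjectured by Datskovsky–Wright [DW] and Roberts [R], and has the following proofs.

- Bhargava, Shankar and Tsimerman [BST] obtained the error $O(X^{13/16+\epsilon})$ by the geometry of numbers. They average over fundamental domains, compute "second order" $p$-adic densities, and split the sieve into three ranges. Their exponent does not reach $7/9$.
- Taniguchi and Thorne [TT] obtained $O(X^{7/9+\epsilon})$. They use the continuation, functional equation and residues of Shintani zeta functions with congruence conditions, the exponential sums modulo $p^2$ evaluated in [TT2], and Landau's method.
- Bhargava, Taniguchi and Thorne [BTT] streamlined that proof and obtained $O(X^{2/3+\epsilon})$. A second variant gives $O(X^{2/3}(\log X)^{2.09})$. To my knowledge theirs is the simplest earlier proof of the theorem of [TT]. Both variants rest on Shintani zeta functions and Landau's method.
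- A recent preprint of Ahlquist [A] lowers the exponent slightly below $2/3$, by combining [BTT] with results on zeros of $L$-functions.

### What is new

The contribution is the proof. Its error term is weaker than those of [BTT] and [A], and stronger than those of [TT] and [BST]. It uses no Shintani zeta functions, Fourier analysis, contour integration, smoothing or class field theory.

The key observation is the following. Fix the leading coefficient $a$ of a cubic polynomial $f(T)$. Nonmaximality at $q$ essentially means that $q^2\mid f(r)$ and $q\mid f'(r)$ for some $r$. This puts the other three coefficients in a coset of the lattice spanned by
$$(T-r)^2,\qquad q(T-r),\qquad q^2 .$$
That lattice is the symmetric square of the planar lattice spanned by $T-r$ and $q$. So although it is defined modulo $q^2$, it typically has a basis of vectors of length about $q$. The crudest lattice-point count therefore works up to $q=X^{1/4}$, and the rest of the sieve is negligible.

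Moreover, the density of maximal forms with leading coefficient $a$ has Dirichlet series $\zeta(s)/(\zeta(2)\zeta(2s+1))$. The two constants in Theorem A come from its residue at $s=1$ and its value at $s=1/3$.

Several ingredients are borrowed, and are proved again here:

- Lemmas 1 and 3 are essentially Davenport's [Da].
- The shape of the sieve is that of [BBP], and Lemma 5 goes back to [DH].
- Slicing by $a$ comes from [BST]. Identity (5) is a discrete substitute for the averaging used there.
- Averaging over shortest vectors of congruence lattices is a familiar sieve device; see Greaves [G].

Sections 2–5 prove Theorem A. Section 6 is a supplement on 3-torsion.

### What is quoted

Write $f=(a,b,c,d)$ for the form $au^3+bu^2v+cuv^2+dv^3$, and put $f(T)=f(T,1)$. Its discriminant is
$$D=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.$$
The group $\mathrm{GL}_2$ acts by $(\gamma f)(u,v)=f((u,v)\gamma)/\det\gamma$. An integral form is *maximal* if there is no prime $p$ for which it is divisible by $p$, or is $\mathrm{GL}_2(\mathbb Z)$-equivalent to a form with $p^2\mid a$ and $p\mid b$.

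**Parametrization** ([DF], [DH]; short proofs are in [BST, §§2–3]). *Isomorphism classes of cubic fields of discriminant $D$ correspond bijectively to $\mathrm{GL}_2(\mathbb Z)$-orbits of irreducible maximal forms of discriminant $D$. The stabilizer of such a form is isomorphic to the automorphism group of the field.*

All the proofs listed above start from this algebraic statement. Apart from it, the proof of Theorem A uses only textbook facts.

Throughout, $X\ge1$ and $\lambda=X^{1/4}$. The small number $\epsilon>0$ may change from line to line, and implied constants depend at most on $\epsilon$. A bracket $[\,\cdot\,]$ equals $1$ if the enclosed conditions hold and $0$ otherwise.

## 2. Reduced forms

A *class* is an $\mathrm{SL}_2(\mathbb Z)$-orbit of integral forms with $D\ne0$. The stabilizers in the parametrization have order $1$ or $3$, so they lie in $\mathrm{SL}_2(\mathbb Z)$. Hence each cubic field gives exactly two classes.

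### Maximality

A form is equivalent to one with $p^2\mid a$ and $p\mid b$ exactly when, at some primitive vector, it vanishes modulo $p^2$ and its gradient vanishes modulo $p$. By Taylor's formula and homogeneity, this depends only on the image of the vector in $\mathbb P^1(\mathbb F_p)$. So we may take the vector to be $(1,0)$ or $(r,1)$.

Consider the condition
$$q^2\mid f(r),\qquad q\mid f'(r), \tag{1}$$
which depends only on $r \bmod q$. Using Euler's identity for the remaining partial derivative at $(r,1)$, we see that $f$ is maximal if and only if:

- **(i)** $\gcd(a,b,c,d)=1$;
- **(ii)** no prime $p$ satisfies $p^2\mid a$ and $p\mid b$;
- **(iii)** there is no prime $q$ for which (1) has a solution $r$.

### Coordinates

Fix the sign of $D$. Put $\eta=-3$ if $D>0$ and $\eta=1$ if $D<0$, so that $C^\pm=3/|\eta|$.

To a real form $f$ we attach a point $z(f)=x+iy$ with $y>0$. If $D<0$, it is a root of $f(T)$. If $D>0$, it is a root of the Hessian
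$$P_0T^2+P_1T+P_2,\qquad P_0=b^2-3ac,\quad P_1=bc-9ad,\quad P_2=c^2-3bd,$$
which is a covariant of discriminant $-3D$. In both cases, substitutions of positive determinant move $z(f)$ by the corresponding Möbius transformations.

The forms with $z(f)=i$ are the nonzero forms $(a,\eta h,\eta a,h)$. For $D<0$ these are the multiples of $T^2+1$. For $D>0$ the condition is $P_1=0$ and $P_0=P_2\ne0$. The identities
$$cP_0-bP_1+3aP_2=0=3dP_0-cP_1+bP_2$$
then give $c=-3a$ and $b=-3d$, and the converse is immediate.

Substituting $(T-x)/y$ for $T$ and multiplying by $y^3$, we find that every real form of the given sign is uniquely
$$f(T)=aU^3+\eta hy\,U^2+\eta ay^2\,U+hy^3,\qquad U=T-x, \tag{2}$$
with $(a,h)\neq(0,0)$ and $z(f)=x+iy$. Here $a$ is the leading coefficient. In these coordinates
$$|D|=4|\eta|^3(a^2+h^2)^2y^6,\qquad \left|\frac{\partial(b,c,d)}{\partial(h,x,y)}\right|=4\eta^2(a^2+h^2)y^4. \tag{3}$$
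The first formula follows by substitution. For the second, write $\partial_hf,\,-\partial_xf,\,\partial_yf$ in the basis $U^2,U,1$. Then
$$\det\begin{pmatrix}\eta y&0&y^3\\ 3a&2\eta hy&\eta ay^2\\ \eta h&2\eta ay&3hy^2\end{pmatrix}=\big(4\eta^2h^2+(6\eta-2\eta^3)a^2\big)y^4,$$
and $6\eta-2\eta^3=4\eta^2$ for both values of $\eta$.

### Boxes

Let $\mathcal F\subset\{-\tfrac12\le x<\tfrac12,\ |z|\ge1\}$ be the usual fundamental domain, containing exactly one point of each $\mathrm{SL}_2(\mathbb Z)$-orbit. Call $f$ *reduced* if $z(f)\in\mathcal F$. A class contains exactly two reduced forms, $f$ and $-f$, unless $z(f)$ is $i$ or $e^{2\pi i/3}$. In those cases it contains at most six.

Let $\mathcal R$ be the set of real reduced forms with $0<\pm D<X$. For $H=1,2,4,\dots$, put
$$\mathcal B_H=\{f(T-n):\ f\in\mathcal R,\ \ H/2<\operatorname{Im}z(f)\le H,\ \ n=0,1,\dots,H-1\}.$$
On $\mathcal B_H$ we have $|x|,y\le H$, and (3) gives $a,h\ll\lambda H^{-3/2}$. So by (2),
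$$a\ll A,\quad b\ll AH,\quad c\ll AH^2,\quad d\ll AH^3,\qquad\text{where } A=\lambda H^{-3/2}. \tag{4}$$

For $H\ge2$, the condition on $z(f)$ defining $\mathcal B_H$ is that it lie in a rectangle. Thus each $\mathcal B_H$ is semialgebraic, described by a bounded number of polynomial inequalities of bounded degree. In particular, every line meets it in $O(1)$ intervals.

The $H$ translates making up $\mathcal B_H$ are disjoint. So if a function $\chi$ on integral forms is invariant under $T\mapsto T+1$, then
$$\sum_{f\in\mathcal R\cap\mathbb Z^4}\chi(f)=\sum_H\frac1H\sum_{f\in\mathcal B_H\cap\mathbb Z^4}\chi(f). \tag{5}$$

Let $\mathcal R(a),\mathcal B_H(a)\subset\mathbb R^3$ be the slices with leading coefficient $a$, and let $V(a)=\operatorname{vol}\mathcal R(a)$. Translation preserves $a$ and the volume of slices, so
$$V(a)=\sum_H\frac1H\operatorname{vol}\mathcal B_H(a),\qquad \sum_{a\ge1}V(a)\ll\sum_H\frac{A^4H^6}{H}\ll X. \tag{6}$$

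**Lemma 1.** The number of classes with $|D|<X$ is $O(X)$.

*Proof.* We count integral forms in $\mathcal B_H$ using (4). If $a\neq0$, then $A\gg1$, and there are $O(A^4H^6)=O(X)$ such forms.

If $a=0$, then $b\ne0$ because $D\neq0$. So $AH\gg1$, that is, $H\ll\lambda^2$, and there are $O(A^3H^6)=O(\lambda^3H^{3/2})$ such forms.

By (5), the total is $\ll X+\lambda^3\sum_{H\ll\lambda^2}H^{1/2}\ll X$, since $H$ runs over powers of $2$. ∎

Write $\mathcal N(\chi)$ for the sum of $\chi(f)$ over integral $f\in\mathcal R$ with $a\ge1$. Let $\chi_{\max}$ be the indicator of maximality.

**Lemma 2.** $2N^\pm(X)=\mathcal N(\chi_{\max})+O(X^{1/2})$.

*Proof.* By (2), the forms in $\mathcal R$ with $z(f)\in\{i,e^{2\pi i/3}\}$ lie in two fixed planes and have coefficients $O(\lambda)$. So $O(\lambda^2)$ of them are integral. Apart from these, each irreducible class contains exactly one reduced form with $a\ge1$.

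A reducible maximal class contains a form with $a=0$, and (ii) then forces $b=\eta hy=\pm1$. By (3), $|D|=4y^2/|\eta|$. If $|D|>4$, then $y>1$, so the reduced forms of the class are a translate of this form and its negative. Both have $a=0$. Hence reducible forms contribute $O(1)$ to $\mathcal N(\chi_{\max})$. ∎

## 3. The lattice-point estimate

**Lemma 3.** Let $B\subset\mathbb R^3$ be a measurable set meeting every line in $O(1)$ intervals. Suppose it lies in an axis-parallel box with sides $O(s_1),O(s_2),O(s_2)$, where $s_1\gg s_2\ge1$. If $L$ is a translate of a subgroup of index $k$ in $\mathbb Z^3$, then
$$\#(B\cap L)=\operatorname{vol}(B)/k+O(s_1s_2),$$
uniformly in $L$.

*Proof.* Translate so that $L$ is a subgroup, and choose a triangular basis. Then $k=k_1k_2k_3$, and the points $(n_1,n_2,n_3)$ of $L$ are described as follows. The coordinate $n_3$ runs over a residue class modulo $k_3$. Given $n_3$, the coordinate $n_2$ runs over a class modulo $k_2$. Given both, $n_1$ runs over a class modulo $k_1$.

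Replace the sums over $n_1,n_2,n_3$, in that order, by the integrals $k_i^{-1}\int dn_i$. Each replacement costs $O(1)$ on each line. The three total errors are $O(s_2^2)$, $O(s_1s_2)$ and $O(s_1s_2)$. ∎

Identify $(b,c,d)$ with $bT^2+cT+d$. The integral polynomials of degree at most $2$ satisfying (1) form the lattice
$$W_{q,r}=\mathbb Z\,(T-r)^2+\mathbb Z\,q(T-r)+\mathbb Z\,q^2 .$$
The next proposition is the heart of the proof.

**Proposition 4.** Let $a$ be real and let $q\le\lambda$ be a positive integer. For each $r\bmod q$, let $L_r\subset\mathbb R^3$ be either empty or a translate of a finite-index subgroup of $W_{q,r}$. Write $\operatorname{dens}L_r$ for its number of points per unit volume. Then
$$\sum_{r\bmod q}\Big|\#(\mathcal B_H(a)\cap L_r)-\operatorname{dens}L_r\cdot\operatorname{vol}\mathcal B_H(a)\Big|\ll\frac{\lambda^2H^2\log 2q}{q}.$$

*Proof.* Give the plane of linear polynomials the inner product for which $T/H$ and $1$ are orthonormal. The lattice
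$$\Lambda_r=\mathbb Z(T-r)+\mathbb Zq=\{uT+v:\ u,v\in\mathbb Z,\ q\mid ur+v\}$$
has covolume $Hq$. Choose a reduced basis $\ell_1,\ell_2$. Thus $\ell_1$ is a shortest nonzero vector, of length $\sigma_r$ say, and
$$\sigma_r^2\le\sigma_r\|\ell_2\|\ll Hq.$$
The group $W_{q,r}$ is generated by the products of two elements of $\Lambda_r$. Therefore $\ell_1^2,\ \ell_1\ell_2,\ \ell_2^2$ is a basis of $W_{q,r}$.

By Cramer's rule, each of the unit vectors $T/H$ and $1$ has the shape
$$O(1/\sigma_r)\,\ell_1+O\big(\sigma_r/(Hq)\big)\,\ell_2 .$$
By (4), a point of $\mathcal B_H(a)$ is a quadratic form in $T/H$ and $1$ with coefficients $O(M)$, where $M=AH^3=\lambda H^{3/2}$. Its coordinates in the basis $\ell_1^2,\ell_1\ell_2,\ell_2^2$ are therefore
$$O\Big(\frac M{\sigma_r^2}\Big),\qquad O\Big(\frac M{Hq}\Big),\qquad O\Big(\frac{M\sigma_r^2}{H^2q^2}\Big).$$
Up to constants these bounds decrease from left to right. Also $M/(Hq)=\lambda H^{1/2}/q\ge1$. Lemma 3, applied in this basis, bounds the $r$-th term of our sum by
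$$O\Big(\frac{M^2}{Hq\,\sigma_r^2}\Big)=O\Big(\frac{\lambda^2H^2}{q\,\sigma_r^2}\Big).$$

It remains to show that $\sum_r\sigma_r^{-2}\ll\log2q$. If $\ell_1$ is constant, then $\sigma_r=q$, and such $r$ contribute at most $1/q$.

Otherwise $\pm\ell_1=uT+v$ with $1\le u\le\sigma_r\le q$, and $\sigma_r^2\ge u^2+v^2$. Put $t=\gcd(u,q)\le u$. A given $uT+v$ lies in $\Lambda_r$ for at most $t$ residues $r$, and for none unless $t\mid v$. So these $r$ contribute at most
$$\sum_{u\le q}\ \sum_{v\in t\mathbb Z}\frac t{u^2+v^2}\le\sum_{u\le q}\Big(\frac t{u^2}+\frac\pi u\Big)\ll\log 2q.\qquad∎$$

## 4. The sieve

For squarefree $q$, let $\chi_q$ be the indicator of the forms that satisfy (i) and (ii) and for which (1) has a solution. It is invariant under $T\mapsto T+1$. By inclusion–exclusion and the Chinese remainder theorem,
$$\mathcal N(\chi_{\max})=\sum_q\mu(q)\,\mathcal N(\chi_q). \tag{7}$$
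We split this sum at $q=\lambda$.

### Large $q$

**Lemma 5.** $\mathcal N(\chi_q)\ll3^{\omega(q)}X/q^2$, where $\omega(q)$ is the number of primes dividing $q$.

*Proof.* It suffices to count classes. Translating $r$ to $0$, each class in question contains a form $f=(a,b,qc',q^2d')$. The form $g=(qa,b,c',d')$ satisfies
$$D(g)=D(f)/q^2,\qquad f(u,v)=g(u,qv)/q.$$
So $qf$ is the restriction of $g$ to a sublattice of index $q$ in $\mathbb Z^2$ on which $g$ vanishes modulo $q$. The form $g$ and this sublattice determine the class of $f$, and we may take $g$ from a fixed set of class representatives.

Such a sublattice amounts to a choice of a zero of $g$ in $\mathbb P^1(\mathbb F_p)$ for each $p\mid q$. There are at most $3$ zeros if $p\nmid g$, and $p+1\le 3p$ otherwise. So if $e$ is the largest divisor of $q$ dividing $g$, there are at most $3^{\omega(q)}e$ sublattices.

For given $e$, Lemma 1 applied to $g/e$ leaves $O(X/(q^2e^4))$ classes of $g$. Summing over $e$ gives the result. ∎

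Thus the terms of (7) with $q>\lambda$ contribute $O(X^{1+\epsilon}/\lambda)=O(X^{3/4+\epsilon})$.

### Small $q$

Let $q\le\lambda$, and fix $a\ge1$. A nonzero polynomial of degree at most $3$ over $\mathbb F_p$ has at most one multiple root. So under (i), condition (1) has at most one solution $r \bmod q$. Detecting (i) and (ii) by Möbius inversion, we get
$$\chi_q(f)=\sum_{e\mid a}\ \sum_{m^2\mid a}\mu(e)\mu(m)\sum_{r\bmod q}\big[\,e\mid b,c,d;\ \ m\mid b;\ \ q^2\mid f(r);\ \ q\mid f'(r)\,\big]. \tag{8}$$

Each bracket is a system of linear congruences in $(b,c,d)$, and the difference of two solutions lies in $W_{q,r}$. So Proposition 4 applies to each inner sum.

Let $\delta_q(a)$ be the density of the periodic set $\{(b,c,d)\in\mathbb Z^3:\chi_q(a,b,c,d)=1\}$. For each $H$, only $O(A)$ integers $a\ge1$ have a nonempty slice $\mathcal B_H(a)$, and each gives $O(X^\epsilon)$ pairs $(e,m)$. By (5), (6) and Proposition 4,
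$$\mathcal N(\chi_q)-\sum_{a\ge1}\delta_q(a)V(a)\ \ll\ X^\epsilon\sum_H\frac AH\cdot\frac{\lambda^2H^2}q=\frac{\lambda^3X^\epsilon}{q}\sum_HH^{-1/2}\ \ll\ \frac{X^{3/4+\epsilon}}q. \tag{9}$$
Summed over $q\le\lambda$, this is again $O(X^{3/4+\epsilon})$.

### The densities

Let $\alpha_p$ be the density of triples $(b,c,d)$ satisfying (i) and (ii) at the prime $p$. Let $\beta_p$ be the density of those for which, in addition, (1) is soluble with $q=p$. Then $\delta_q(a)=\prod_{p\nmid q}\alpha_p\prod_{p\mid q}\beta_p$, and
$$\begin{array}{c|ccc} & p\nmid a& p\,\|\,a& p^2\mid a\\ \hline \alpha_p&1&1-p^{-3}&1-p^{-1}\\ \beta_p&p^{-2}&p^{-2}-p^{-3}&p^{-2}-p^{-3}\end{array}$$
The first row is immediate. For the second, there are $p$ mutually exclusive choices of $r$. After translating $r$ to $0$, the conditions are $p\mid c$ and $p^2\mid d$, together with $p\nmid b$ if $p\mid a$.

Thus $\alpha_p-\beta_p$ equals $1-p^{-2}$ if $p^2\nmid a$, and $(1-p^{-2})(1-p^{-1})$ if $p^2\mid a$. Hence
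$$\rho(a):=\sum_q\mu(q)\delta_q(a)=\prod_p(\alpha_p-\beta_p)=\frac1{\zeta(2)}\sum_{m^2\mid a}\frac{\mu(m)}m. \tag{10}$$

Since $\delta_q(a)\le q^{-2}$, restricting the sum over $q$ to $q\le\lambda$ changes it by $O(1/\lambda)$. By (6), this costs $O(X/\lambda)$ in total. Combining Lemma 2, (7), Lemma 5 and (9), we obtain
$$N^\pm(X)=\frac12\sum_{a\ge1}\rho(a)V(a)+O(X^{3/4+\epsilon}). \tag{11}$$

## 5. The two main terms

**Proposition 6.** Suppose that $\rho(a)=\zeta(2)^{-1}\sum_{m^2\mid a}\kappa_m$ with $|\kappa_m|\le1/m$. Put $Z(s)=\sum_m\kappa_mm^{-2s}$. Then
$$\frac12\sum_{a\ge1}\rho(a)V(a)=\frac{C^\pm Z(1)}{12}X+K^\pm\frac{4\zeta(1/3)Z(1/3)}{5\Gamma(2/3)^3}X^{5/6}+O(X^{3/4+\epsilon}).$$

In (10) we have $\kappa_m=\mu(m)/m$, so $Z(s)=1/\zeta(2s+1)$. Theorem A therefore follows from (11) and this proposition.

*Proof.* **The slice volume.** Put $R=(X/(4|\eta|^3))^{1/4}$ and $S=Ry^{-3/2}$. By (3), the condition $|D|<X$ reads $a^2+h^2<S^2$, and
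$$V(a)=4\eta^2R^3\int_{\mathcal F}\phi(a/S)\,\frac{dx\,dy}{\sqrt y},\qquad \phi(t)=\int_{t^2+h^2<1}(t^2+h^2)\,dh.$$
Explicitly, $\phi(t)=\frac23(1+2t^2)\sqrt{1-t^2}$ on $[0,1]$, and $\phi(t)=0$ for $t>1$. Polar coordinates give
$$\Phi(s):=\int_0^1\phi(t)t^{s-1}dt=\frac1{s+3}\int_{-\pi/2}^{\pi/2}(\cos\theta)^{s-1}d\theta=\frac{\sqrt\pi\,\Gamma(s/2)}{(s+3)\,\Gamma((s+1)/2)}.$$
Using $\Gamma(\frac16)\Gamma(\frac23)=2^{2/3}\sqrt\pi\,\Gamma(\frac13)$ and $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$, we find
$$\Phi(1)=\frac\pi4,\qquad\Phi(1/3)=\frac{2^{5/3}\sqrt3\,\pi^2}{10\,\Gamma(2/3)^3}.$$

**The sum over $a$.** Let $E_0(S)=\sum_{n\ge1}\phi(n/S)-\pi S/4$. This is bounded because $\phi$ has bounded variation, and it equals $-\pi S/4$ for $S<1$. So $E_0(S)\ll\min(1,S)\le S^\epsilon$.

For $\operatorname{Re}s>1$, termwise integration gives
$$\zeta(s)\Phi(s)=\int_1^\infty E_0(S)S^{-s-1}dS+\frac{\pi}{4(s-1)}.$$
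By analytic continuation this holds for $\operatorname{Re}s>0$, $s\ne1$. For $0<s<1$, the last term equals $\int_0^1E_0(S)S^{-s-1}dS$. Taking $s=1/3$, we get a case of Müntz's formula:
$$\int_0^\infty E_0(S)S^{-4/3}dS=\zeta(1/3)\Phi(1/3).$$

Now write $a=m^2n$ to obtain
$$\zeta(2)\sum_{a\ge1}\rho(a)\phi(a/S)=\frac\pi4Z(1)S+E(S),\qquad E(S)=\sum_m\kappa_mE_0(S/m^2).$$
The facts just proved about $E_0$ give, with absolute convergence,
$$E(S)\ll S^\epsilon,\qquad\int_0^\infty E(S)S^{-4/3}dS=Z(1/3)\zeta(1/3)\Phi(1/3). \tag{12}$$

**The integral over $\mathcal F$.** We have shown that
$$\frac12\sum_{a\ge1}\rho(a)V(a)=\frac{12\eta^2R^3}{\pi^2}\int_{\mathcal F}\Big(\frac\pi4Z(1)S+E(S)\Big)\frac{dx\,dy}{\sqrt y}.$$
Since $\int_{\mathcal F}y^{-2}dx\,dy=\pi/3$, the first term contributes
$$\eta^2R^4Z(1)=\frac{Z(1)X}{4|\eta|}=\frac{C^\pm Z(1)}{12}X.$$

In the second term, enlarge $\mathcal F$ to the whole strip $|x|\le\frac12$, $y>0$. By (12), this costs
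$$\ll R^3\int_0^1(Ry^{-3/2})^\epsilon\,\frac{dy}{\sqrt y}\ll X^{3/4+\epsilon}.$$
Now change variables from $y$ to $S$, using $y^{-1/2}|dy|=\frac23R^{1/3}S^{-4/3}|dS|$. By (12), the strip contributes
$$\frac{8}{\pi^2}\,\eta^2R^{10/3}\,Z(1/3)\zeta(1/3)\Phi(1/3).$$
Since $\eta^2R^{10/3}=2^{-5/3}|\eta|^{-1/2}X^{5/6}$, this equals
$$\sqrt{\frac3{|\eta|}}\cdot\frac{4\zeta(1/3)Z(1/3)}{5\Gamma(2/3)^3}X^{5/6},$$
and $\sqrt{3/|\eta|}=K^\pm$. ∎

This completes the proof of Theorem A.

## 6. Supplement: 3-torsion in class groups

The method also gives [TT, Theorem 1.2], whose error exponent is $18/23>3/4$. The exponent obtained in [BTT] is $2/3$.

**Theorem B.** With $D$ running over the discriminants of quadratic fields,
$$\sum_{0<\pm D<X}\#\mathrm{Cl}(D)[3]=\frac{3+C^\pm}{\pi^2}X+K^\pm\frac{8\zeta(1/3)}{5\Gamma(2/3)^3}\prod_p\Big(1-\frac{p^{1/3}+1}{p(p+1)}\Big)X^{5/6}+O(X^{3/4+\epsilon}).$$

Here we quote three more classical facts. For the first two, see [BST, §§4 and 8.1].

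- A prime $p$ is totally ramified in a cubic field exactly when the corresponding form has a triple root in $\mathbb P^1(\mathbb F_p)$.
- (Hasse, by class field theory.) The cubic fields with no totally ramified prime are those whose discriminant is that of a quadratic field. For each such discriminant $D$, there are $(\#\mathrm{Cl}(D)[3]-1)/2$ of them.
- There are $3X/\pi^2+O(X^{1/2})$ quadratic fields with $0<\pm D<X$.

We also need one more upper bound.

**Lemma 7.** For $k_0>0$, the number of classes with $|D|<X$ whose Hessian is divisible by some squarefree $k>k_0$ is $O\big(X^\epsilon(X/k_0+X^{3/4})\big)$.

*Proof.* By Lemma 1 we may assume $k_0\ge1$. We count in $\mathcal B_H$ using (4), and then sum using (5).

If $a=0$, then $k\mid P_0$ and $k\mid P_2$ give $k\mid b$ and $k\mid c$. Since $b\neq0$, we have $k\ll AH$. There are $\ll\sum_{k>k_0}A^3H^6/k^2$ such forms, and they total $O(X/k_0)$ as in Lemma 1.

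If $a\ne0$ and $P_0=0$, then $a,b$ determine $c$. This gives $O(A^3H^4)=O(\lambda^3)$ forms.

If $aP_0\ne0$, then $a,b,c$ leave $O(X^\epsilon)$ choices of $k\mid P_0$. The condition $k\mid bc-9ad$ determines $d$ modulo $k/\gcd(k,3a)$. Also $\gcd(k,3a)$ divides $b$, since it is squarefree and divides $b^2=P_0+3ac$. So there are
$$O\big(1+AH^3\gcd(3a,b)/k_0\big)$$
choices of $d$. The average of $\gcd(3a,b)$ over $b\ll AH$ is $O(X^\epsilon)$. This case therefore gives $\ll X^\epsilon(A^3H^3+A^4H^6/k_0)\ll X^\epsilon(\lambda^3+X/k_0)$ forms. ∎

*Proof of Theorem B.* Let $\psi$ be the indicator of maximal forms with no triple root modulo any prime. By the quoted facts and the proof of Lemma 2, the sum in the theorem is
$$3X/\pi^2+\mathcal N(\psi)+O(X^{1/2}).$$

Replace (i) by the condition (i′) that $\gcd(a,b,c)=1$. This also excludes triple roots at $(1,0)$. Put
$$I_p=\big[\,p^2\mid f(r),\ p\mid f'(r)\,\big],\qquad J_p=\big[\,f\equiv a(T-r)^3\bmod p\,\big].$$
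Call $r$ *bad at $p$* if $I_p+J_p-I_pJ_p=1$. A bad $r$ is a multiple root modulo $p$, so under (i′) it is unique modulo $p$.

Let $\psi_q$ be the indicator of forms satisfying (i′) and (ii) for which some $r$ is bad at every $p\mid q$. Then $\mathcal N(\psi)=\sum_q\mu(q)\mathcal N(\psi_q)$.

**Large $q$.** If $\psi_q(f)=1$, then $q\mid D$, so each $f$ occurs for $O(X^\epsilon)$ values of $q$. Write $q=q_1k$, where (1) is soluble for $q_1$ and $f$ has a triple root modulo each prime dividing $k$. Then $k$ divides the Hessian of $f$.

Run the proof of Lemma 5 with $q_1$ in place of $q$. The passage from $f$ to $g/e$ is invertible modulo $k$, so $k$ also divides the Hessian of $g/e$. Using Lemma 7 with $k_0=\lambda/q_1$ in place of Lemma 1, we get
$$\sum_{q>\lambda}\mathcal N(\psi_q)\ll X^\epsilon\sum_{q_1<X}\ \sum_{e\mid q_1}e\Big(\frac{X}{q_1e^4\lambda}+\frac{X^{3/4}}{q_1^{3/2}e^3}\Big)\ll X^{3/4+\epsilon}.$$

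**Small $q$.** Let $q\le\lambda$. Formula (8) holds for $\psi_q$ with the bracket replaced by
$$[\,e\mid b,c;\ m\mid b\,]\prod_{p\mid q}(I_p+J_p-I_pJ_p).$$
Expand the product into $3^{\omega(q)}$ terms. In each term write $q=q_1k$, where $k$ is the product of the primes at which $J_p$ alone was chosen. The set of solutions $(b,c,d)$ is empty or a coset of a finite-index subgroup of
$$W_{q_1,r}\cap k\mathbb Z^3=kW_{q_1,r}.$$

Dividing all forms by $k$ replaces $\lambda$ by $\lambda/k\ge q_1$. Apply Proposition 4 with modulus $q_1$, once for each residue of $r$ modulo $k$. The total error is
$$\ll k\cdot\frac{(\lambda/k)^2H^2\log2q}{q_1}=\frac{\lambda^2H^2\log 2q}{q},$$
as before. So (9) holds for $\psi_q$, with the corresponding densities.

**The densities.** Two entries of the table change. If $p\nmid a$, then $\beta_p=p(p^{-3}+p^{-3}-p^{-4})$. If $p\,\|\,a$, then $\alpha_p=1-p^{-2}$. The other entries are unchanged, because (i′) forces $J_p=0$ when $p\mid a$.

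So $\delta_q(a)\le2^{\omega(q)}q^{-2}$. As in Section 4, we conclude that $\mathcal N(\psi)=\sum_a\rho(a)V(a)+O(X^{3/4+\epsilon})$, where now
$$\rho(a)=\prod_p(\alpha_p-\beta_p)=\frac1{\zeta(2)}\prod_p\Big(1-\frac1{p(p+1)}-\frac{[\,p^2\mid a\,]}{p+1}\Big).$$
Expanding the product shows that Proposition 6 applies, with
$$Z(s)=\prod_p\Big(1-\frac{1+p^{1-2s}}{p(p+1)}\Big).$$
Since $Z(1)=6/\pi^2$ and $Z(1/3)$ is the product in the statement, Theorem B follows. ∎
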